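\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wB}{\widetilde B}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\spanned}{span}

\begin{document}
\title[Floquet theory for random delay systems]{Weyl law, completeness and exponential separation of every order for random systems of delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37H15, 34K06. Secondary: 34K50, 37L55, 47B06}
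\keywords{Random delay differential systems, Lyapunov spectrum, Weyl law, small solutions, completeness, exponential separation, Oseledets decomposition}

\begin{abstract}
We study linear systems $z'(t)=A(\theta_t\w)\,z(t)+B(\theta_t\w)\,z(t-1)$ of any dimension with ergodic coefficients, where $B$ contains an independent Ornstein--Uhlenbeck noise of arbitrarily small amplitude. No cooperativity or sign condition is imposed. We prove that a full Floquet theory holds almost surely. There are infinitely many Lyapunov exponents, all simple, and $\lambda_k=-\ln k+\ln(\kappa/\pi)+o(1)$, where $\kappa$ is computed from a finite-dimensional matrix cocycle. No nonzero solution decays faster than every exponential, and the Floquet subspaces span a dense subspace of the phase space. Without the noise each of these conclusions can fail, even for analytic periodic cooperative systems with $B$ invertible.
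\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the whole Lyapunov spectrum of the random system
\begin{equation}\label{eq}
z'(t)=A(\theta_t\w)\,z(t)+B(\theta_t\w)\,z(t-1),\qquad z(t)\in\R^N .
\end{equation}
For cooperative and irreducible systems, Kryspin et al.~\cite{KMNO} split off one principal Floquet subspace, exponentially separated from an invariant complement. We show that, when the delayed coefficient is slightly noisy, such a splitting exists without any positivity and can be repeated indefinitely. The resulting one-dimensional subspaces exhaust the phase space, and their exponents obey an explicit asymptotic law.
\par\smallskip
The principal spectral theory of random delay equations was developed by Mierczy\'nski and Shen~\cite{MS}, Mierczy\'nski et al.~\cite{MNO1} and in~\cite{KMNO}. Separation of higher order is usually derived from invariant cones of higher rank; see Feng~\cite{Feng}. A general system has no such cones. For it one has the multiplicative ergodic theorems of Mohammed and Scheutzow~\cite{MoSc}, Mierczy\'nski et al.~\cite{MNO2} and Kryspin~\cite{Kry}. These theorems do not say how many finite exponents there are, or how they are distributed. They also allow a remainder made of \emph{small solutions}, that is, solutions decaying faster than every exponential, and they do not say whether the Oseledets subspaces are \emph{complete}, that is, have a dense sum.
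\par\smallskip
These questions are classical for deterministic equations. In the autonomous case they are answered through the characteristic function; see Henry~\cite{He} and Hale and Verduyn Lunel~\cite{HVL}. For periodic equations whose period is commensurate with the delay see Kaashoek and Verduyn Lunel~\cite{KVL}. Other results rely on a feedback of fixed sign in a scalar or cyclic equation, such as those of Cooke and Verduyn Lunel~\cite{CVL} on small solutions, and those of Mallet-Paret and Sell~\cite{MPS} and Mallet-Paret and Nussbaum~\cite{MPN} on gaps between Floquet multipliers. A logarithmic decay of the Lyapunov exponents was observed numerically by Farmer~\cite{Fa} for the Mackey--Glass equation, whose linearized feedback changes sign. We know of no earlier proof of such a law, or of completeness, for aperiodic systems without a sign structure.
\par\smallskip
We take $B=B_0+\ep G$, where $A$ and $B_0$ are driven by an arbitrary ergodic flow, $G$ is an independent matrix Ornstein--Uhlenbeck process, and $\ep>0$. If $\gamma_1,\dots,\gamma_N$ are the Lyapunov exponents of the matrix products $B(\theta_{n-1}\w)\cdots B(\w)$, our Weyl law reads
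\[
\#\{k:\lambda_k>-r\}\sim\frac{e^{r}}{\pi}\;\EE\sum_{i=1}^Ne^{\gamma_i}\qquad\text{as }r\to\infty .
\]
The coefficient $A$ does not enter. The noise cannot be dropped (Remark~\ref{rm:example}). Since it does not preserve cooperativity, our theorem complements those of~\cite{KMNO} and does not contain them.
\par\smallskip
Section~\ref{sec:prel} gives the assumptions and the main result, Theorem~\ref{main}. Section~\ref{sec:upper} proves the upper half of the Weyl law, which needs no noise, by the approximation method of Birman and Solomyak~\cite{BS} for singular values.
\par\smallskip
The lower half, in Section~\ref{sec:weyl}, is the central step, because singular values need not reflect exponents for operators so far from normal. We construct one perturbation of $B$ whose exponents can be bounded below through independent self-adjoint problems on short intervals. We then smooth this perturbation along an analytic disc and absorb it into the noise. The plan of finding one good perturbation and spreading its effect by complex analysis comes from the probabilistic Weyl laws of Hager~\cite{Ha} and Sj\"ostrand~\cite{Sj} for eigenvalues of non-self-adjoint operators. The use of subharmonicity for Lyapunov exponents goes back to Herman~\cite{Her}, and Gaussian averages of logarithms of polynomials were used for Hilbert space cocycles by Froyland et al.~\cite{FGQ}.
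\par\smallskip
Section~\ref{sec:small} deduces from the exact constant in the Weyl law, together with the roughness of the noise, that there are no small solutions. Completeness follows by duality. That maximal spectral density should force completeness is a familiar principle for a single operator~\cite{GK,KVL}. Finally, Section~\ref{sec:simple} proves that all exponents are simple. It uses the invariance principle of Ledrappier~\cite{Le}, in the spirit of the finite-dimensional results of Gol'dsheid and Margulis~\cite{GM} and Bonatti and Viana~\cite{BV}.

\section{Assumptions and main result}\label{sec:prel}
\subsection{Assumptions}
Let $(\theta_t)_{t\in\R}$ be an ergodic metric dynamical system on a Lebesgue space $(\Omega_0,\FF_0,\PP_0)$, and let $A,B_0\colon\Omega_0\to\R^{N\times N}$ be measurable, $N\ge1$. We write $A(t)=A(\theta_t\w_0)$, and similarly for $B_0$.
\begin{enumerate}[label=(\textbf{H\arabic*}),leftmargin=32pt]
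\item\label{H1} (Boundedness) $A$ is bounded.
\item\label{H2} (Regularity in the mean) $\EE\n{B_0}^2<\infty$, the paths $t\mapsto B_0(t)$ are locally bounded, and $\EE\n{B_0(h)-B_0(0)}^2=O(|h|^{2\alpha})$ as $h\to0$, for some $\alpha\in(0,1/2]$.
\item\label{H3} (Noise) $B(t)=B_0(t)+\ep\,G(t)$, where $\ep>0$, $G$ is independent of $\w_0$, and the entries of $G$ are independent continuous centered Gaussian processes with covariance $e^{-|t-s|}$.
\end{enumerate}
These hold throughout the paper. Condition~\ref{H2} allows H\"older continuous periodic or quasi-periodic coefficients, finite-state Markov switching, and $B_0=0$.

Let $(\Omega,\FF,\PP)$ be the completed product of $\Omega_0$ and the path space of $G$. The product flow, again denoted by $\theta_t$, is ergodic because $G$ is mixing. We denote by $\FF^{\pm}$ the completed $\sigma$-algebra generated by $\w_0$ and $\{G(t):\pm t\ge0\}$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

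We use the following standard facts. Let $Z$ be a Gaussian process with Cameron--Martin space $\mathcal H$. The standard deviation of a continuous linear functional of $Z$ is its norm on $\mathcal H$. For nonzero $h\in\mathcal H$ one has $Z=Z'+\xi h/\n{h}_{\mathcal H}$, with $\xi$ standard normal and independent of $Z'$. For $G$, the space $\mathcal H$ is the Sobolev space $H^1(\R,\R^{N\times N})$, with an equivalent norm. Conditionally on the values of $G$ outside a bounded open interval $I$, the process $G|_I$ is Gaussian with Cameron--Martin space $H^1_0(I,\R^{N\times N})$, and its support consists of all continuous paths with the given end values.

\subsection{The semiflow and its Oseledets decomposition}
We work in the Hilbert space $L=\R^N\times L_2([-1,0],\R^N)$. For $u=(u_1,u_2)\in L$, let $z$ be the solution of~\eqref{eq} with $z(0)=u_1$ and $z=u_2$ on $[-1,0)$, and put $U_\w(t)\,u=(z(t),z(t+\cdot))$. This is a measurable linear skew-product semiflow, compact for $t\ge1$; see~\cite{MNO2}.

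Let $Y(t,s)$ be the transition matrix of $z'=A(t)z$. Then
\begin{equation}\label{step}
U_{\theta_{-1}\w}(1)\,u=\bigl(Y(0,-1)u_1,\,Y(\cdot,-1)u_1\bigr)+R_\w(Bu_2),
\end{equation}
where $R_\w f=(z(0),z)$ with $z(t)=\int_{-1}^tY(t,s)f(s)\,ds$, $t\in[-1,0]$. Almost surely $\det B(t)\ne0$ for a.e.\ $t$. Hence the operators $U_\w(t)$ are injective.

By Kingman's theorem there are constants $\lambda_1\ge\lambda_2\ge\dots\ge-\infty$, the \emph{Lyapunov exponents}, such that almost surely
\begin{equation}\label{volumes}
\lambda_1+\dots+\lambda_m=\lim_{n\to\infty}\frac1n\ln\n{\wedge^mU_\w(n)}=\lim_{n\to\infty}\frac1n\,\EE\ln\n{\wedge^mU_\w(n)} .
\end{equation}
The next statement is the Oseledets theorem of~\cite[Theorem~3.4]{MNO2}, which is based on~\cite{GTQ}. The identification of its exponents with those in~\eqref{volumes} is due to Ruelle~\cite{Ru}.

\begin{teor}\label{met}
Assume that all $\lambda_k$ are finite, and let $\chi_1>\chi_2>\cdots$ be their distinct values. On an invariant set of full measure there are measurable families of closed subspaces $E_j(\w)$ and $F_j(\w)$, with $F_0=L$ and $F_{j-1}=E_j\oplus F_j$, such that
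\begin{itemize}
\item[\rm(i)] $\dim E_j$ is the multiplicity of $\chi_j$, $U_\w(t)E_j(\w)=E_j(\theta_t\w)$ and $U_\w(t)F_j(\w)\subset F_j(\theta_t\w)$;
\item[\rm(ii)] nonzero orbits in $E_j$ have exponential rate $\chi_j$ as $t\to\pm\infty$, and $\n{U_\w(t)|_{F_j(\w)}}$ has exponential rate $\chi_{j+1}$ as $t\to\infty$;
\item[\rm(iii)] the projections $Q_j$ onto $E_{\le j}=E_1\oplus\dots\oplus E_j$ along $F_j$ are tempered, that is, $t^{-1}\ln\n{Q_j(\theta_t\w)}\to0$ as $t\to\pm\infty$.
\end{itemize}
\end{teor}

Kingman's theorem in reversed time also gives, almost surely,
\begin{equation}\label{pullback}
\lim_{n\to\infty}\frac1n\ln\n{U_{\theta_{-n}\w}(n)|_{F_j(\theta_{-n}\w)}}=\chi_{j+1}.
\end{equation}
It follows that $E_{\le j}(\w)$ consists of the vectors having a backward orbit $(u_{-n})$ with $\limsup_n n^{-1}\ln\n{u_{-n}}\le-\chi_j$. So $E_{\le j}$ is $\FF^-$-measurable. The spaces $F_j$ and $F_\infty=\bigcap_jF_j$ are described by forward growth, so they are $\FF^+$-measurable. The elements of $F_\infty(\w)$ are the initial data of the small solutions.

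\subsection{Main result}
We denote by $s_1(S)\ge s_2(S)\ge\cdots$ the singular values of a matrix or compact operator $S$. Put
\[
\gamma_i(\w)=\lim_{n\to\infty}\frac1n\ln s_i\bigl(B(n-1)\cdots B(0)\bigr),\qquad
\Gamma=\sum_{i=1}^Ne^{\gamma_i},\qquad \kappa=\EE\,\Gamma .
\]
The $\gamma_i$ are $\theta_1$-invariant, but they need not be constant, since $\theta_1$ need not be ergodic. We have $\kappa\le N\,\EE\n{B(0)}<\infty$. Integrating successively over the diagonal entries of $G(0)$ gives $\EE\ln|\det B(0)|>-\infty$. Hence $\ln^-\Gamma$ is integrable and $\kappa>0$. By the ergodicity of the flow,
\begin{equation}\label{meanGamma}
\int_0^1\Gamma(\theta_x\w)\,dx=\kappa\qquad\text{almost surely.}
\end{equation}

\begin{teor}\label{main}
Under assumptions \textup{\ref{H1}--\ref{H3}} the following statements hold.
\begin{itemize}
\item[\rm(i)] \textup{(Weyl law)} All $\lambda_k$ are finite, and
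\[
\lambda_k=-\ln k+\ln\frac{\kappa}{\pi}+o(1)\qquad\text{as }k\to\infty .
\]
\item[\rm(ii)] \textup{(No small solutions)} For $\PP$-a.e.\ $\w$ and every nonzero $u\in L$, the limit $\lim_{t\to\infty}t^{-1}\ln\n{U_\w(t)\,u}$ is one of the numbers $\lambda_k$.
\item[\rm(iii)] \textup{(Completeness)} For $\PP$-a.e.\ $\w$ the sum of the spaces $E_j(\w)$ is dense in $L$, and the second components of its elements are dense in $C([-1,0],\R^N)$.
\item[\rm(iv)] \textup{(Exponential separation of every order)} $\lambda_1>\lambda_2>\cdots$. Thus $E_k(\w)=\spanned\{w_k(\w)\}$ and, for $\PP$-a.e.\ $\w$ and every $k$,
\[
\lim_{t\to\infty}\frac1t\ln\frac{\n{U_\w(t)|_{F_k(\w)}}}{\n{U_\w(t)\,w_k(\w)}}=\lambda_{k+1}-\lambda_k<0 .
\]
\end{itemize}
\end{teor}

The four parts are Theorems~\ref{weyl}, \ref{nosmall}, \ref{complete} and~\ref{simple}. By~\cite[Section~5]{MNO2}, the exponents are the same in the phase space $C([-1,0],\R^N)$. If $N=1$ and $\theta_1$ is ergodic, (i) becomes $\lambda_k=-\ln(\pi k)+\EE\ln|B(0)|+o(1)$.

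\begin{nota}\label{rm:example}
All four conclusions can fail for $\ep=0$. Let $N=3$, $A=0$, $\mathbf 1=(1,1,1)^{\top}$ and $B(t)=\mathbf 1\mathbf 1^{\top}+\frac12O(t)$, where $O(t)\mathbf 1=0$ and $O(t)$ rotates the plane $\mathbf 1^\perp$ by the angle $2\pi t$. The entries of $B$ are at least $1/2$, $\det B=3/4$ and $\kappa=4$. The system splits into $y'=3y(t-1)$ and the complex equation $\zeta'=b(t)\zeta(t-1)$, with $b(t)=\frac12e^{2\pi it}$.

The second equation is of a classical degenerate type~\cite{HVL}. The function $g(x)=\int_0^xb$ vanishes at $0$ and $1$, so $\zeta(n-1+x)=g(x)^{n+1}/(n+1)!$, $x\in[0,1]$, $n\ge0$, is a small solution. A Floquet multiplier satisfies $\mu=e^{g(1)/\mu}=1$. So the plane contributes only the exponent $0$, with finite even multiplicity. Hence (ii)--(iv) fail, and (i) holds with $3$ in place of $\kappa$.
\end{nota}

\section{An upper bound for the growth of volumes}\label{sec:upper}
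We will need to vary the delayed coefficient. A complex matrix process $\wB$, defined on an extension of $\Omega$, is \emph{admissible} if the law of $(A,\wB)$ is invariant under the time shift by $2$ and
\[
\tn{\wB}^2:=\EE\int_0^2\n{\wB(t)}^2\,dt<\infty .
\]
Let $\widetilde U(t)$ be the corresponding solution operator on the complexification of $L$. Put
\begin{equation}\label{Wm}
W_m(\wB)=\frac1m\Bigl(\ln m!+\lim_{T\to\infty}\frac1T\,\EE\ln\n{\wedge^m\widetilde U(T)}\Bigr),
\end{equation}
where $T$ runs over the even integers. By subadditivity the limit is an infimum, and the sequence decreases along $T=2^k$. By~\eqref{volumes},
\begin{equation}\label{cesaro}
W_m(B)=\frac1m\sum_{k=1}^m(\lambda_k+\ln k).
\end{equation}

For a compact operator $S$ put $\Delta_n(S)=\limsup_kk\,s_k(S)^{1/n}$. This number is unchanged by perturbations of finite rank. The Ky Fan inequalities $s_{k+l-1}(S+S')\le s_k(S)+s_l(S')$ and $s_{k+l-1}(SS')\le s_k(S)s_l(S')$, see~\cite{GK}, give
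\begin{equation}\label{kyfan}
\begin{split}
\Delta_n(S+S')^{\frac n{n+1}}&\le\Delta_n(S)^{\frac n{n+1}}+\Delta_n(S')^{\frac n{n+1}},\\
\Delta_n(S_1\cdots S_n)&\le n\,\bigl(\Delta_1(S_1)\cdots\Delta_1(S_n)\bigr)^{1/n}.
\end{split}
\end{equation}
Let $Vf(x)=\int_0^xf$ be the Volterra operator. Matrix functions are identified with multiplication operators.

\begin{lema}\label{volterra}
If $M$ is a square integrable $N\times N$ matrix function on $[0,1]$, then $s_k(VM)\le C\n{M}_2/k$ for all $k$.
\end{lema}
\begin{proof}
Clearly $\n{VM}\le\n M_2$. Given $p\ge1$, divide $[0,1]$ into at most $2p$ intervals $I$ with $|I|\le1/p$ and $\int_I\n M^2\le\n M_2^2/p$. If $f$ has integral zero on each of them, then $\n{V^*f(x)}^2\le|I|\int_I\n f^2$ for $x\in I$. Hence $\n{M^*V^*f}_2\le\n M_2\n f_2/p$, and so $s_{2pN+1}(VM)\le\n M_2/p$.
\end{proof}

Consequently $s_k(R_\w)\le C/k$, and the solution operator from time $j-1$ to time $j$ has $k$-th singular value at most $C(1+\n{\wB}_{L_2(j-1,j)})/k$. Define
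\[
\varrho_n(x)=\sum_{i=1}^Ns_i\bigl(\wB(x+n-1)\cdots\wB(x)\bigr)^{1/n},\qquad
\kappa_n(\wB)=\EE\int_0^1\varrho_n(x)\,dx .
\]
The inequality $|s_i(M)^{1/n}-s_i(M')^{1/n}|\le\n{M-M'}^{1/n}$ and H\"older's inequality show that $\kappa_n$ is continuous for the norm $\tn{\cdot}$. For $\wB=B$, the function $\varrho_n(0)$ is bounded by $N$ times a Birkhoff average of $\n B$. Hence
\begin{equation}\label{L1}
\varrho_n(0)\to\Gamma\ \text{ in }L_1(\PP),\qquad\text{and}\qquad\kappa_n(B)\to\kappa .
\end{equation}

\begin{lema}\label{singular}
For every locally square integrable path $\wB$ we have $\Delta_n(\widetilde U(n))\le\pi^{-1}\int_0^1\varrho_n(x)\,dx$.
\end{lema}
\begin{proof}
Put $Y_0=\mathrm{Id}$ and, for $1\le j\le n$, put $Y_j(x)=Y(j-1+x,j-1)$ and $M_j(x)=Y_j(x)^{-1}\wB(j-1+x)Y_{j-1}(x)$. Up to an operator of finite rank, $\widetilde U(n)$ is
\[
S=Y_n\,VM_n\,VM_{n-1}\cdots VM_1\qquad\text{on }L_2([0,1],\mathbb C^N).
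\]
Moreover $M:=Y_nM_n\cdots M_1=\wB(x+n-1)\cdots\wB(x)$. We claim that
\[
\Delta_n(S)=\frac1\pi\int_0^1\sum_{i}s_i(M(x))^{1/n}\,dx .
\]
By~\eqref{kyfan} and Lemma~\ref{volterra}, both sides are continuous under uniform convergence of $Y_n$ and $L_2$-convergence of the $M_j$. So we may assume that all these functions are constant on the intervals $I$ of a finite partition. Up to finite rank, $V=\bigoplus_IV_I$, where $V_I$ multiplies the $k$-th Fourier mode on $I$ by $|I|/(2\pi ik)$, $k\ne0$. Hence, up to finite rank, $S=\bigoplus_IM|_I\otimes V_I^n$. The number of singular values of this sum which exceed $s^n$ is $(\pi s)^{-1}\sum_{I,i}|I|\,s_i(M|_I)^{1/n}+O(1)$, which proves the claim.
\end{proof}

\begin{prop}\label{upper}
Let $\wB$ be admissible. Then $W_m(\wB)\le C+\ln(1+\tn{\wB})$ for all $m$, and
\[
\limsup_{m\to\infty}W_m(\wB)\le\ln\bigl(\kappa_n(\wB)/\pi\bigr)\qquad\text{for every even }n .
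\]
\end{prop}
\begin{proof}
Put $X_m=\frac1m\sum_{k\le m}\ln\bigl(k\,s_k(\widetilde U(n))^{1/n}\bigr)$, so that $W_m(\wB)\le\EE X_m$. Norms of exterior powers are submultiplicative, so
\[
X_m\le C+\frac1n\sum_{j=1}^n\ln\bigl(1+\n{\wB}_{L_2(j-1,j)}\bigr).
\]
This gives the first assertion. Since $\limsup_mX_m\le\ln\Delta_n(\widetilde U(n))$, Fatou's lemma and Jensen's inequality give
\begin{equation}\label{fatou}
\limsup_{m\to\infty}W_m(\wB)\le\ln\EE\,\Delta_n(\widetilde U(n)),
\end{equation}
and Lemma~\ref{singular} gives the second assertion.
\end{proof}

\section{The Weyl law as a consequence of subharmonicity}\label{sec:weyl}
\subsection{A perturbation with almost maximal exponents}
Fix an odd integer $q\ge3$. Put $t_j=j/q$, and divide $(t_{j-1},t_j]$ into
\[
I_j=(t_{j-1},\,t_j-q^{-2})\qquad\text{and}\qquad J_j=[t_j-q^{-2},\,t_j].
\]
For odd $j$, let $g_j$ be uniformly distributed on $[-1,1]$, independent of each other and of $\w$. For even $j$ put $g_j=0$. Define a real admissible process by
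\[
B^q(t)=\begin{cases}
Y(t,t_j)\,B(t_j)\,Y(t_j-1,t-1),&t\in I_j,\\
g_j\,Y(t,t_j)\,Y(t_j-1,t-1),&t\in J_j .
\end{cases}
\]
In terms of $y_j(t)=Y(t_j,t)\,z(t)$, $t\in[t_{j-1},t_j]$, the delay system with coefficient $B^q$ reads
\begin{equation}\label{model}
y_j'(t)=B(t_j)\,y_{j-q}(t-1)\ \text{ on }I_j,\qquad y_j'(t)=g_j\,y_{j-q}(t-1)\ \text{ on }J_j .
\end{equation}
Formally, infinite values of the $g_j$ would force $z(t_j)=0$ for even $j$ and decouple neighbouring intervals. We make use of this through the leading coefficient of a determinant.

\begin{prop}\label{lower}
$\displaystyle\liminf_{q\to\infty}\,\liminf_{m\to\infty}W_m(B^q)\ge\ln(\kappa/\pi)$.
\end{prop}
\begin{proof}
Fix $q$ and an even $T$. Put $n=Tq$ and $d=N(q+1)/2$, and let $m>d$. In this proof constants may depend on $q$, but not on $T$ or $m$.
\par\smallskip
\emph{Step 1: free inputs.} Take $f=(f_j)_{-q<j\le0}$ with $f_j\in L_2(I_j,\R^N)$. Take also vectors $v_j\in\R^N$, indexed by the even $j\in(-q,0]$ and the odd $j\in(0,n)$. We define $z$ on $[-1,T]$, linearly in $(f,v)$. For $j\le0$ let $y_j=f_j$ on $I_j$, and on $J_j$ let $y_j=v_j$ or $y_j=0$ according as $j$ is even or odd. On $[0,T]$ let $z$ be continuous and satisfy~\eqref{model}, except that $y_j'=q^2v_j$ on $J_j$ for odd $j$.

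For every even $j$ we have $y_j\equiv z(t_j)$ on $J_j$. Since $q$ is odd, $z$ therefore solves~\eqref{model} if and only if
\begin{equation}\label{feedback}
v_j=q^{-2}g_j\,z(t_{j-q})\qquad\text{for all odd }j\in(0,n).
\end{equation}

\emph{Step 2: the decoupled problem.} For fixed $f$, consider the affine map from $v$ to the values $z(t_j)$, $j\in(-q,n]$ even. It is block triangular. Its diagonal blocks are the identity for $j\le0$ and $\partial z(t_j)/\partial v_{j-1}=Y(t_j,t_{j-1})$ for $j>0$. So its determinant $a$ satisfies $|a|\ge e^{-CT}$.

Choose the unique $v$ for which all these values vanish. Then, for $j\ge1$, the function $y_j$ vanishes at the left end of $I_j$ if $j$ is odd, and at the right end if $j$ is even. Identify each $I_j$ with $(0,\ell)$, where $\ell=q^{-1}-q^{-2}$. Then $y_j|_{I_j}$ is obtained from $y_{j-q}|_{I_{j-q}}$ by applying $B(t_j)\otimes V$ for odd $j$, and $-B(t_j)\otimes V^*$ for even $j$. These two cases alternate along $j,j+q,j+2q,\dots$. The singular values of $V$ on $(0,\ell)$ are $\sigma_k=\ell/(\pi(k-\frac12))$. Hence the operator $\Theta_T\colon f\mapsto(y_j|_{I_j})_{n-q<j\le n}$ has the singular values
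\begin{equation}\label{svmodel}
s_i\bigl(B(t_j+T)\cdots B(t_j+1)\bigr)\,\sigma_k^T,\qquad 1\le i\le N,\quad-q<j\le0,\quad k\ge1 .
\end{equation}

\emph{Step 3: a determinant.} Restrict $f$ to the span of the first $m-d$ right singular vectors of $\Theta_T$. Let $x\in\R^m$ consist of the coordinates of $f$ and the $v_j$ with $j\le0$, and let $v^+=(v_j)_{j>0}$. Let $x'\in\R^m$ consist of the coordinates of $(y_j|_{I_j})_{n-q<j\le n}$ along the first $m-d$ left singular vectors, and the values $z(t_j)$ for even $j\in(n-q,n]$. Let $e=(e_j)$, where $e_j=z(t_{j-q})$ for odd $j\in(0,n)$.

Each value $z(t_j)$ from Step~2 occurs exactly once in $(x',e)$. By Schur's determinant formula, the linear map $(x,v^+)\mapsto(x',e)$ has determinant $\pm a\,\n{\wedge^{m-d}\Theta_T}$. This map does not involve $g=(g_j)$.

Now let $P(g)$ be the determinant of
\[
(x,v^+)\longmapsto\bigl(x',\,(v_j-q^{-2}g_je_j)_j\bigr).
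\]
It is a polynomial of degree at most $N$ in each of the $n/2$ variables $g_j$. The coefficient of $\prod_jg_j^N$ is $\pm q^{-Nn}a\,\n{\wedge^{m-d}\Theta_T}$. Since $\frac12\int_{-1}^1\ln|s-\zeta|\,ds\ge-1$ for all $\zeta\in\mathbb C$, we can factor and integrate in one variable at a time to obtain
\[
\EE\bigl(\ln|P(g)|\bigm|\w\bigr)\ge\ln\n{\wedge^{m-d}\Theta_T}-CT .
\]

On the other hand, $e_j$ depends only on inputs preceding $v_j$. So the block of the last map which takes $v^+$ to $(v_j-q^{-2}g_je_j)_j$ is unipotent. By Schur's formula, $P(g)$ is the determinant of $x\mapsto x'$ under the constraint~\eqref{feedback}. That map is the solution operator $U^q(T)$ for $B^q$, composed with maps $\R^m\to L$ and $L\to\R^m$ of norm at most $C$. Here we use that $z(t_j)$ is the mean of $y_j$ over $J_j$ for even $j$. Hence $|P(g)|\le C^m\n{\wedge^mU^q(T)}$, and
\begin{equation}\label{compare}
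\lim_{T\to\infty}\frac1T\,\EE\ln\n{\wedge^mU^q(T)}\ge\lim_{T\to\infty}\frac1T\,\EE\ln\n{\wedge^{m-d}\Theta_T}-C .
\end{equation}

\emph{Step 4: counting.} By~\eqref{svmodel} and Kingman's theorem, the last limit is the expected sum of the logarithms of the $m-d$ largest numbers among $\sigma_k\exp\gamma_i(\theta_{j/q}\w)$, $1\le j\le q$. Put $\Gamma_q=q^{-1}\sum_{j=1}^q\Gamma\circ\theta_{j/q}$. At least $q\ell\,\Gamma_q/(\pi s)-Nq$ of these numbers are $\ge s$. So the $k$-th largest is at least $q\ell\,\Gamma_q/(\pi(k+Nq))$, and~\eqref{compare} gives
\[
\liminf_{m\to\infty}W_m(B^q)\ge\EE\ln\frac{(1-1/q)\,\Gamma_q}{\pi}.
\]
The map $x\mapsto\Gamma\circ\theta_x$ is continuous into $L_1(\PP)$, so $\Gamma_q\to\kappa$ in $L_1(\PP)$ by~\eqref{meanGamma}. The functions $\ln^-\Gamma_q\le q^{-1}\sum_j\ln^-\Gamma\circ\theta_{j/q}$ are uniformly integrable. The assertion follows.
\end{proof}

\begin{lema}\label{pieces}
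Put $\beta=\alpha/3$ and $\eta=q^{-\beta}$. Then $B^q-B=\sum_{k\ge0}D_k$, where the $D_k$ are convolutions of $B^q-B$ with smooth real kernels and
\[
\tn{D_k^{(r)}}\le C\,\eta\,2^{(r-\beta)k},\qquad r=0,1,2,
\]
with $C$ independent of $q$ and $k$.
\end{lema}
\begin{proof}
Let $D=B^q-B$. The process $B$ satisfies the estimate in~\ref{H2}. On $I_j$ we have $\n{D(t)}\le\n{B(t)-B(t_j)}+C\n{B(t_j)}/q$, and the $J_j$ occupy a fraction $1/q$ of the line. Hence $\tn D\le Cq^{-\alpha}$.

On each $I_j$ and $J_j$, both the size and the Lipschitz constant of $B^q$ are at most $C(1+\n{B(t_j)})$. There are $4q$ such intervals in $(0,2]$. Hence $\tn{D(\cdot+h)-D}\le C(q|h|)^\alpha$. The geometric mean of the two bounds, with weights $2/3$ and $1/3$, gives $\tn{D(\cdot+h)-D}\le C\eta|h|^\beta$.

Take a smooth $\varphi$ supported in $[-1,1]$ with integral $1$, and let $\varphi_k(t)=2^k\varphi(2^kt)$. Put $D_0=\varphi_0*D$ and $D_k=(\varphi_k-\varphi_{k-1})*D$. For $k\ge1$, the $r$-th derivative of the kernel has integral zero, $L_1$-norm at most $C2^{rk}$, and support in $|h|\le2^{1-k}$. The estimates follow.
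\end{proof}

\subsection{Absorption of smooth perturbations by a noise}
\begin{lema}\label{absorb}
Let $Z$ be a real stationary Gaussian matrix process with Cameron--Martin space $H^r(\R,\R^{N\times N})$. Let $\wB$ and $D$ be real admissible processes such that $(A,\wB,D)$ is independent of $Z$ and its law is invariant under the shift by $2$. Then, for $\sigma>0$ and all $m$,
\[
W_m(\wB+\sigma Z)\ge W_m(\wB+\sigma Z+D)-\frac C\sigma\sum_{i=0}^r\tn{D^{(i)}},
\]
where $C$ depends only on the law of $Z$.
\end{lema}
\begin{proof}
In~\eqref{Wm} we may use the Hilbert--Schmidt norm. Indeed, it dominates the operator norm, and it is at most $\n{\widetilde U(2)}_{HS}^m$ times the operator norm of the exterior power of the evolution from time $2$ to time $T$.

Let $h\in H^r$ be supported in $[n-1,n+1]$, $n\in\Z$, and add $xh$ to the delayed coefficient, $x\in\R$. By~\eqref{step}, $\widetilde U(T)$ is a polynomial of degree at most $2$ in $x$. So $\n{\wedge^m\widetilde U(T)}_{HS}^2$ is a polynomial of degree at most $4m$. Its logarithm is either identically $-\infty$, or a constant plus at most $4m$ terms $\ln|x-\zeta|$ with $\zeta\in\mathbb C$.

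For $\xi$ standard normal, $s\mapsto\EE\ln|\xi+s-\zeta|$ is Lipschitz uniformly in $\zeta$, because the Cauchy transform of the Gaussian density is bounded. Write $Z=Z'+\xi h/\n h_{\mathcal H}$ and integrate over $\xi$. We see that adding $h$ to $\sigma Z$ increases the expectation of $\ln\n{\wedge^m\widetilde U(T)}_{HS}$ by at most $Cm\n h_{H^r}/\sigma$.

Now condition on $(A,\wB,D)$. Take a smooth $\psi$ supported in $[-1,1]$ with $\sum_n\psi(t-n)=1$, and apply this estimate successively to $h=\psi(\cdot-n)D$, $n=0,\dots,T$. Taking expectations, dividing by $mT$ and letting $T\to\infty$ gives the result.
\end{proof}

\subsection{Asymptotics of the exponents}
Lemma~\ref{absorb} cannot be applied to $B^q-B$ and $G$, because this perturbation is not smooth and depends on $G$. An analytic deformation removes the first obstacle, and an auxiliary noise removes the second.

\begin{teor}\label{weyl}
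All $\lambda_k$ are finite, and $\lambda_k+\ln k\to\ln(\kappa/\pi)$.
\end{teor}
\begin{proof}
Put $W=\ln(\kappa/\pi)$. Proposition~\ref{upper} and~\eqref{L1} give $\limsup_mW_m(B)\le W$. We prove the opposite inequality.

Let $Z$ be independent of $\w$ and of the $g_j$, with independent centered stationary Gaussian entries of spectral density $(1+\xi^2)^{-2}$. Its Cameron--Martin space is $H^2$, and $\tn Z+\tn{Z'}<\infty$. With the notation of Lemma~\ref{pieces}, define
\[
B_\zeta=B+\sum_{k\ge0}\zeta^kD_k+(1-\zeta)\sqrt\eta\,Z,\qquad|\zeta|<2^{\beta/2}.
\]
Then $B_\zeta$ is admissible, $B_\zeta=B^q$ for $\zeta=1$, and $\tn{B_\zeta-B}\le C\sqrt\eta$ on the whole disc.

Almost surely, the solution operators for $B_\zeta$ are holomorphic in $\zeta$. So the logarithms of the norms of their exterior powers are subharmonic, and they have an integrable upper bound independent of $\zeta$. Taking expectations and the decreasing limit along $T=2^k$, we find that $\zeta\mapsto W_m(B_\zeta)$ is subharmonic or identically $-\infty$. By Proposition~\ref{upper}, these functions are bounded above uniformly in $m$.

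Fix $\delta>0$ and an even $n$ with $\kappa_n(B)<\kappa e^\delta$. For all large odd $q$ we have $\kappa_n(B_\zeta)<\kappa e^\delta$ on the disc and, by Proposition~\ref{lower}, $\liminf_mW_m(B^q)>W-\delta$. Fix such a $q$ and put
\[
\phi_m(\zeta)=W_m(B_\zeta)-W-2\delta .
\]
By Proposition~\ref{upper}, $\limsup_m\phi_m\le-\delta$ pointwise. Hartogs' lemma shows that, for large $m$, $\phi_m\le0$ on $|\zeta|\le2^{\beta/4}$. Also $\phi_m(1)\ge-3\delta$ for large $m$.

Let $\varpi>0$ be the harmonic measure of the segment $[0,1/8]$, seen from $1$, in the disc $|\zeta|<2^{\beta/4}$ slit along that segment. It depends only on $\beta$. The two-constants theorem~\cite{Ra} gives $\phi_m(1)\le\varpi\max_{[0,1/8]}\phi_m$. So there is a real $\zeta\in[0,1/8]$, depending on $m$, with
\[
W_m(B_\zeta)\ge W-3\delta/\varpi .
\]

For this $\zeta$, the process $D=\sum_k\zeta^kD_k$ is real, independent of $Z$, and satisfies $\sum_{i\le2}\tn{D^{(i)}}\le C\eta$. Put $\sigma=(1-\zeta)\sqrt\eta$. We apply Lemma~\ref{absorb} twice, absorbing $\sigma Z$ into $\ep G$ and $D$ into $\sigma Z$:
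\[
W_m(B)\ge W_m(B+\sigma Z)-C\sigma/\ep\ge W_m(B_\zeta)-C\eta/\sigma-C\sigma/\ep .
\]
Hence $\liminf_mW_m(B)\ge W-3\delta/\varpi-C(1+1/\ep)\sqrt\eta$. Letting $q\to\infty$ and then $\delta\to0$, we get $W_m(B)\to W$.

By~\eqref{cesaro}, all $\lambda_k$ are finite and the Ces\`aro means of $a_k=\lambda_k+\ln k$ tend to $W$. For $\rho>1$, the means of $a_k$ over $m<k\le\rho m$ and over $m/\rho<k\le m$ then also tend to $W$. Since $\lambda_k$ is nonincreasing, $a_k\le a_m+\ln\rho$ in the first range and $a_k\ge a_m-\ln\rho$ in the second. Letting $\rho\downarrow1$ gives $a_m\to W$.
\end{proof}

\section{Absence of small solutions and completeness}\label{sec:small}
Theorem~\ref{met} now applies. Let $\Pi_\w$ be the orthogonal projection of $L$ onto $F_\infty(\w)^\perp$. It is $\FF^+$-measurable. We first show that every part of the delay interval contributes to the Weyl law.

\begin{lema}\label{density}
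Almost surely, $\Delta_1(\Pi_\w R_\w\mathbf 1_I)>0$ for every open interval $I\subset(-1,0)$.
\end{lema}
\begin{proof}
Since $F_\infty$ is forward invariant, $\widehat U_\w(n)=\Pi_{\theta_n\w}U_\w(n)$ has the cocycle property. From $Q_j=Q_j\Pi$ we get $U_\w(n)=Q_j(\theta_n\w)\,\widehat U_\w(n)$ on $E_{\le j}(\w)$. As the $Q_j$ are tempered, $\n{\wedge^m\widehat U_\w(n)}$ has exponential rate $\lambda_1+\dots+\lambda_m$. So the proof of~\eqref{fatou} applies to $\widehat U$, and Theorem~\ref{weyl} gives
\begin{equation}\label{quotient}
\kappa\le\pi\,\EE\,\Delta_n(\widehat U_\w(n))\qquad\text{for every even }n .
\end{equation}

It suffices to treat one interval $I$ with rational end points. Let $\mathcal A$ be the event $\Delta_1(\Pi_\w R_\w\mathbf 1_I)=0$. Let $U'_\w(n)$ be the solution operator obtained by setting $B=0$ on $I+n$. By~\eqref{step},
\[
U_\w(n)=U'_\w(n)+R_{\theta_n\w}\mathbf 1_I\,K\,U_\w(n-1),
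\]
where $Ku=B(n+\cdot)\,u_2$ is a bounded operator. If $\theta_n\w\in\mathcal A$, then~\eqref{kyfan} shows that the last term, composed with $\Pi_{\theta_n\w}$, has $\Delta_n=0$. In that case $\Delta_n(\widehat U_\w(n))\le\Delta_n(U'_\w(n))$. By Lemma~\ref{singular} and~\eqref{quotient},
\[
\kappa\le\kappa_n(B)-\EE\Bigl(\mathbf 1_{\mathcal A}(\theta_n\w)\int_{I+1}\varrho_n(x)\,dx\Bigr).
\]
Let $n\to\infty$. By~\eqref{L1} and the $\theta_1$-invariance of $\Gamma$, we get $\EE\bigl(\mathbf 1_{\mathcal A}\int_{I+1}\Gamma\circ\theta_x\,dx\bigr)\le0$. Since $\Gamma>0$ almost surely, $\PP(\mathcal A)=0$.
\end{proof}

\begin{prop}\label{transversal}
Almost surely, $U_{\theta_{-1}\w}(1)(x,g)\notin F_\infty(\w)$ for all $x\in\R^N$ and all nonzero $g\in H^1([-1,0],\R^N)$.
\end{prop}
\begin{proof}
Condition on $\w_0$ and on the values of $G$ outside $(-1,0)$. This fixes $\Pi=\Pi_\w$ and $R=R_\w$, and we may assume the conclusion of Lemma~\ref{density}. By a countable union, it suffices to consider the event $\sup_{[-1,0]}\n B\le M$ and the class
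\[
\mathcal G=\{g:\n g_{H^1}\le M,\ |g_i|\ge1/M\text{ on }I\},
\]
for a fixed number $M$, index $i$ and open interval $I$. Constants below may depend on all these data, but not on $k$ or $g$.

Let $S\colon H^1_0(I,\R^N)\to L$ be the restriction of $\Pi R$. We claim that
\begin{equation}\label{ksquare}
s_{3k}(S)\ge c\,k^{-2}\qquad\text{for infinitely many }k .
\end{equation}
Let $P_l$ be the projection of $L_2(I,\R^N)$ onto the first $l$ sine modes. Its norm as a map into $H_0^1$ is at most $Cl$. If $P_lf=0$, termwise integration gives a primitive $\Phi$ of $f$ with $\n\Phi_2\le C\n f_2/l$. On a subspace of codimension at most $2N$, this primitive vanishes at both ends of $I$. Extending it by zero, we then have $Rf=(0,\Phi)+R(A\Phi)$, so $\n{Rf}\le C\n f_2/l$. Therefore
\[
s_{k+2N}(\Pi R\mathbf 1_I)\le Cl\,s_k(S)+C/l .
\]
If $s_k(S)=o(k^{-2})$, then taking $l=pk$ with $p$ arbitrarily large gives $\Delta_1(\Pi R\mathbf 1_I)=0$. This contradiction proves~\eqref{ksquare}.

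Take $k\ge N$ as in~\eqref{ksquare}. In the span of the first $3k$ left singular vectors of $S$, choose a $k$-dimensional subspace $\mathcal V$ which is orthogonal to the first $k$ left singular vectors of $\Pi R$ and to $\Pi U_{\theta_{-1}\w}(1)(\R^N\times\{0\})$. The latter space does not depend on $G|_{(-1,0)}$. If $\Pi_{\mathcal V}$ is the orthogonal projection onto $\mathcal V$, then
\begin{equation}\label{twobounds}
\n{\Pi_{\mathcal V}\Pi R}\le C/k,\qquad\n{S^*v}\ge c\,k^{-2}\n v\quad\text{for }v\in\mathcal V .
\end{equation}
Put $X(g)=\Pi_{\mathcal V}\Pi R(Bg)$. By~\eqref{step}, $U_{\theta_{-1}\w}(1)(x,g)\in F_\infty(\w)$ implies $X(g)=0$.

For fixed $g\in\mathcal G$, the vector $X(g)$ is Gaussian. Given $f\in H_0^1(I,\R^N)$, let $h$ be the matrix function whose $i$-th column is $f/g_i$ and whose other columns vanish. Then $hg=f$ and $\n h_{H^1}\le C\n f_{H^1}$. Hence the standard deviation of $\langle X(g),v\rangle$ is at least $c\n{S^*v}$. By~\eqref{twobounds}, the density of $X(g)$ on $\mathcal V$ is at most $(Ck^2)^k$. A ball of radius $\rho$ in $\mathcal V$ has volume at most $(C\rho/\sqrt k)^k$. So the conditional probability that $\n{X(g)}\le\rho$ is at most $(C\rho\,k^{3/2})^k$.

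Truncating cosine series after $Ck^{3/4}$ terms shows that $\mathcal G$ contains a $k^{-3/4}$-net for the $L_2$-norm with at most $\exp(Ck^{3/4}\ln k)$ elements. If $X(g)=0$ for some $g\in\mathcal G$ and $\sup\n B\le M$, then~\eqref{twobounds} gives $\n{X(g')}\le Ck^{-7/4}$ for some $g'$ in the net. The conditional probability of this is at most
\[
\exp(Ck^{3/4}\ln k)\,(Ck^{-1/4})^k,
\]
which tends to zero along the sequence in~\eqref{ksquare}.
\end{proof}

\begin{teor}\label{nosmall}
$F_\infty(\w)=\{0\}$ almost surely. Hence Theorem~\textup{\ref{main}(ii)} holds.
\end{teor}
\begin{proof}
Let $u\in F_\infty(\theta_{-2}\w)$. Then $U_{\theta_{-2}\w}(1)u=(g(0),g)$ with $g\in H^1$, and the next iterate lies in $F_\infty(\w)$. Proposition~\ref{transversal} gives $g=0$, and injectivity gives $u=0$. So every nonzero vector lies in some $F_{j-1}\setminus F_j$, and its exponent is $\chi_j$.
\end{proof}

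\begin{teor}\label{complete}
Almost surely, the sum of the spaces $E_j(\w)$ is dense in $L$, and the second components of its elements are dense in $C([-1,0],\R^N)$.
\end{teor}
\begin{proof}
Let $v\in L$ be orthogonal to all $E_j(\w)$, and put $v_n=U_{\theta_{-n}\w}(n)^*v=(p_n,\varphi_n)$. For every $j$,
\[
\n{v_n}\le\n v\,\n{U_{\theta_{-n}\w}(n)|_{F_j(\theta_{-n}\w)}}\,\n{\mathrm{Id}-Q_j(\theta_{-n}\w)} .
\]
So $n^{-1}\ln\n{v_n}\to-\infty$, by~\eqref{pullback}. For $s\in[-n-1,-n]$ define
\[
\psi(s)=Y(-n,s)^{\top}p_n+\int_s^{-n}Y(t,s)^{\top}\varphi_n(t+n)\,dt .
\]
Transposing~\eqref{step} gives $p_{n+1}=\psi(-n-1)$ and $\varphi_{n+1}(r)=B(r-n)^{\top}\psi(r-n)$. Hence $\psi$ is continuous on $(-\infty,0]$, and $y(t)=\psi(-1-t)$ solves
\[
y'(t)=A(-1-t)^{\top}y(t)+B(-t)^{\top}y(t-1),\qquad t\ge0 .
\]
This system satisfies \ref{H1}--\ref{H3} over the reversed flow. Since $\n\psi\le C\n{v_n}$ on $[-n-1,-n]$, $y$ is a small solution. By Theorem~\ref{nosmall}, outside a null set which does not depend on $v$, we have $\psi=0$ on $[-1,0]$. Thus $v=0$, which proves density in $L$.

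The second component of~\eqref{step} is a bounded operator from $L$ to $C([-1,0],\R^N)$. Its range is dense, because multiplication by $B$ has dense range in $L_2$. Applying it to the dense sum of the spaces $E_j(\theta_{-1}\w)$ gives the second assertion.
\end{proof}

\section{Exponential separation of every order}\label{sec:simple}
We use the following theorem of Ledrappier~\cite{Le}; see also~\cite[Theorem~A]{AV}.

\begin{teor}\label{ledrappier}
Let $\tau$ be an invertible measure-preserving map of a Lebesgue space. Let $\mathfrak G$ be a sub-$\sigma$-algebra with $\tau^{-1}\mathfrak G\subset\mathfrak G$, whose iterates generate the whole $\sigma$-algebra. Let $M$ be a $\mathfrak G$-measurable map into $GL_d(\R)$, with $\ln\n{M^{\pm1}}$ integrable, whose Lyapunov exponents coincide almost everywhere. Then every measurable family of probability measures $\nu_\w$ on projective space with $M(\w)_*\nu_\w=\nu_{\tau\w}$ is $\mathfrak G$-measurable modulo null sets.
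\end{teor}

We also need a unique continuation property.

\begin{lema}\label{nonvanishing}
Almost surely, there is no nonzero $u\in E_{\le j}(\w)$ such that $u_2$ vanishes on an interval.
\end{lema}
\begin{proof}
Fix an open interval $I\subset(-1,0)$ with rational end points, and put $\mathcal Z(\w)=\{u\in E_{\le j}(\w):u_2|_I=0\}$. If a solution vanishes on $I+1$, then it vanishes on $I$, by~\eqref{eq} and the invertibility of $B(t)$ for a.e.\ $t$. Hence $\mathcal Z(\theta_1\w)\subset U_\w(1)\mathcal Z(\w)$. The dimensions of these two spaces have the same law, so the spaces coincide almost surely. Thus solutions starting in $\mathcal Z(\w)$ vanish on $I+2$.

Suppose that $\mathcal Z\ne\{0\}$ with positive probability. On this event choose a nonzero $\FF^-$-measurable $u\in\mathcal Z$, and let $z$ be its solution. Fix $t\in I+2$. We have
\[
z(t)=Y(t,t-1)\,z(t-1)+\int_{t-1}^tY(t,s)B(s)\,z(s-1)\,ds .
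\]
Condition on $\w_0$ and on $G$ outside $(t-1,t)$. This fixes $z$ on $[t-2,t-1]$, where it is not identically zero, by injectivity. So $z(t)$ is a nonconstant Gaussian vector, and $z(t)\ne0$ almost surely. This is a contradiction.
\end{proof}

\begin{teor}\label{simple}
$\dim E_j=1$ for every $j$. Hence Theorem~\textup{\ref{main}(iv)} holds.
\end{teor}
\begin{proof}
Suppose that $E=E_j$ has dimension at least $2$. Write $\w^-=\theta_{-1}\w$ and $U=U_{\w^-}(1)$. By the Krylov--Bogolyubov argument, there is a measurable family of probability measures $\nu_\w$ on the projective spaces of the duals $E(\w)^*$ such that $(U|_{E(\w^-)})^*$ maps $\nu_\w$ to $\nu_{\w^-}$.

The bundle $E$ is naturally isomorphic to each of
\[
X^-=E_{\le j}/E_{\le j-1}\qquad\text{and}\qquad X^+=F_{j-1}/F_j ,
\]
where $E_{\le0}=\{0\}$. Choose $\FF^\pm$-measurable orthonormal frames in $X^\pm$. The induced matrix cocycles have norm at most $\n U$, and all their exponents equal the finite number $\chi_j$. So the logarithms of their determinants, and of the norms of their inverses, are integrable. We apply Theorem~\ref{ledrappier} to the dual cocycles, with $(\tau,\mathfrak G)=(\theta_{\pm1},\FF^\pm)$. It shows that $\nu_\w$, regarded as a measure on the projective space of $X^\pm(\w)^*$, is $\FF^\pm$-measurable.

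Condition on $\w_0$ and on $G$ outside $(-1,0)$. This fixes the spaces $E_{\le i}(\w^-)$ and $F_i(\w)$. It also fixes the measure $\nu^-$ given by $\nu_{\w^-}$ on $X^-(\w^-)^*$, and the measure $\nu^+$ given by $\nu_\w$ on $X^+(\w)^*$. Consider the continuous paths of $G$ on $[-1,0]$, with the given end values, for which
\[
L=UE_{\le i}(\w^-)\oplus F_i(\w),\qquad i=j-1,\ j .
\]
They form an open set of full conditional measure. For such a path, each class in $X^-(\w^-)$ has a unique representative $u$ with $Uu\in F_{j-1}(\w)$. Taking the class of $Uu$ defines an isomorphism $M\colon X^-(\w^-)\to X^+(\w)$, which depends smoothly on the path. For almost every path, $M$ is induced by $U|_E$, so $M^*$ maps $\nu^+$ to $\nu^-$. By continuity and full support, this holds for every path in the open set.

Now fix a typical $\w$, and identify $X^-(\w^-)$ with $E(\w^-)$ and $X^+(\w)$ with $E(\w)$. Let $Q$ be the projection onto $E(\w)$ along $E_{\le j-1}(\w)\oplus F_j(\w)$. Replace $B$ by $B+sh$, with $h$ continuous and compactly supported in $(-1,0)$, and denote the resulting maps by $U_s$ and $M_s$. For small $s$, $M_sM_0^{-1}$ lies in the closed group of automorphisms of $E(\w)$ whose transposes preserve $\nu^+$. Let $\mathfrak g$ be the Lie algebra of this group.

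For $u\in E(\w^-)$ we have $M_su=QU_s(u+v(s))$, where $v(s)\in E_{\le j-1}(\w^-)$ and $v(0)=0$. Since $QU$ vanishes on $E_{\le j-1}(\w^-)$, formula~\eqref{step} gives
\[
\frac d{ds}\Big|_{s=0}M_su=Q\,R_\w(hu_2).
\]
Let $h$ approach $p\,a^{\top}\delta_t$, with $p,a\in\R^N$ and $t\in(-1,0)$. As $u_2$ is continuous, we find that $\mathfrak g$ contains the map
\[
K\colon Uu\longmapsto\langle a,u_2(t)\rangle\,Q\,r_{t,p},\qquad\text{where }r_{t,p}=\bigl(Y(0,t)p,\ \mathbf 1_{(t,0]}Y(\cdot,t)p\bigr).
\]
Its rank is at most one. Hence every orbit of the projective flow $\exp(sK^*)$ converges to a fixed point, and the invariant measure $\nu^+$ is supported on fixed points. Choose a nonzero $\psi\in E(\w)^*$ whose direction lies in the support of $\nu^+$. Then $K^*\psi\in\R\psi$ for all $p$, $a$ and $t$.

The vectors $r_{t,p}$ depend continuously on $t$. They span a dense subspace of $L$, since $R_\w f=\int r_{t,f(t)}\,dt$ and $R_\w$ has dense range. So there are $p$ and an interval $I$ with $\psi(Qr_{t,p})\ne0$ for $t\in I$. As $\dim E\ge2$, there is a nonzero $u\in E(\w^-)$ with $\psi(Uu)=0$. Then
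\[
0=(K^*\psi)(Uu)=\langle a,u_2(t)\rangle\,\psi(Qr_{t,p})\qquad\text{for all }a\in\R^N,\ t\in I .
\]
Thus $u_2$ vanishes on $I$, contrary to Lemma~\ref{nonvanishing}. Hence $\dim E_j=1$ for all $j$, and the separation rate in Theorem~\ref{main}(iv) follows from Theorem~\ref{met}(ii).
\end{proof}

\end{document}
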